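\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\def\e{\varepsilon}
\def\si{\sigma}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\la{\lambda}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\tV{\widetilde V}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainCor}[MainThm]{Corollary}
\swapnumbers
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\title{Generic crystallization in dimension one.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip 4pt

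\begin{abstract}
We prove the crystallization conjecture on the line for an open and dense set of pair potentials, at any positive pressure. The potentials have a repulsive core, decay like a power, and carry a weighted $C^2$ topology. For a potential in this set, every $N$-particle minimizer consists of a bounded number of grains, each at bounded $\ell^2$ distance from a periodic configuration. The bounds do not depend on $N$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Fix $p>3$. A \emph{pair potential} is a $C^2$ function $V:(0,\infty)\to\R$ which is
\begin{enumerate}
\item[(i)] \emph{repulsive:} $r^2\,V(r)\to+\infty$ as $r\to0$;
\item[(ii)] \emph{decaying:} $r^p(|V|+|V'|+|V''|)\to0$ as $r\to\infty$.
\end{enumerate}
The Lennard-Jones potential $r^{-12}-r^{-6}$ is an example when $p<6$. Let $\cU$ be the Banach space of $C^2$ functions on $[0,\infty)$ satisfying (ii), with the norm
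$$
\|U\|:=\sup_{r\ge0}\,(1+r)^p\big(|U(r)|+|U'(r)|+|U''(r)|\big).
$$
We give the set $\cV$ of pair potentials the topology whose basic neighborhoods are $\{V+U:\|U\|<\delta\}$.

A configuration of $N+1$ particles on the line is described by its gaps $d_1,\dots,d_N>0$. For a finite interval $I\subset\Z$ write $d(I):=\sum_{n\in I}d_n$. These numbers are the distances between pairs of particles. The \emph{enthalpy} at pressure $P>0$ is
$$
\cH_N(d):=P\sum_{n=1}^Nd_n+\sum_{I\subset[1,N]}V\big(d(I)\big).
$$
It attains its minimum, because it tends to $+\infty$ when a gap tends to $0$ or to $\infty$.

\begin{Definition}\label{cryst}
We say that $V$ \emph{crystallizes at pressure $P$} if there are $K>0$ and a finite, shift invariant set $\cO$ of periodic sequences with the following property. For every $N$ and every minimizer $d$ of $\cH_N$, the set $\{1,\dots,N\}$ can be divided into at most $K$ intervals $J$, each with a sequence $\ga\in\cO$ such that
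$$
\sum_{n\in J}(d_n-\ga_n)^2\le K .
$$
\end{Definition}

The crystallization conjecture predicts that identical particles with a reasonable pair potential arrange themselves periodically at zero temperature; see the survey of Blanc and Lewin \cite{BL}. On the line it is known for special classes of potentials, among them convex ones and the Lennard-Jones potential. See Ventevogel \cite{Ve}, Ventevogel and Nijboer \cite{VN}, Gardner and Radin \cite{GR}, and, at positive pressure, Jansen, K\"onig, Schmidt and Theil \cite{JKST}. In these results the shape of $V$ forces equal gaps in the bulk. Periodicity does not hold for all potentials: Hamrick and Radin \cite{HR} destroyed it by uniformly small perturbations. This leaves the question, emphasized by Radin \cite{Ra}, whether periodic order is \emph{typical}. We prove

\begin{MainThm}\label{A}
For every $P>0$, the pair potentials which crystallize at pressure $P$ contain an open and dense subset of $\cV$.
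\end{MainThm}

\begin{MainCor}\label{B}
There is a residual set of potentials $V\in\cV$, each of which crystallizes for an open and dense set of pressures.
\end{MainCor}

We know of no earlier proof of crystallization for a dense set of $C^2$ pair potentials. On a one dimensional lattice, finite range interactions always have a periodic ground state (Radin and Schulman \cite{RS}). That argument uses a finite number of states. With continuous variables, incommensurate ground states appear, as in the Frenkel-Kontorova model \cite{AL}. In large spaces of lattice interactions the generic ground state is not periodic \cite{MR}. Theorem~\ref{A} gives no bound on the period. We do not know whether it holds in the $C^3$ topology, or among potentials of a fixed range.

The plan of the proof comes from Contreras' proof of Ma\~n\'e's conjecture on surfaces \cite{C2}. There a counting argument of Bressaud and Quas \cite{BQ} gives a periodic orbit whose action is smaller than any negative power of its period. The orbit is then shortened, and a channel around it makes it minimizing. That scheme grew out of ergodic optimization \cite{YH,QS,C1,HLMXZ}; for recent results see \cite{HJXZ,HKL}. Two of its inputs are missing for particles.

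The first is hyperbolicity, which \cite{C2} assumes or obtains in dimension two. We produce a nonuniform substitute. We add to $V$ a sequence of finer and finer rows of parabolic wells, and translate each row to its energetically best position. Optimality of that single translation keeps almost all pair distances away from the ridges between the wells. A determinant inequality turns this into exponential decay of differences between ground states.

The second is the freedom to build a channel in phase space. We may only perturb a function of one real variable, and unrelated parts of a configuration can have nearly equal pair distances. We use instead one small well at distance $\ell$, the length of a period. Such a well must have depth $o(\ell^{-p})$. This is enough because the Bressaud-Quas estimate beats every power. Distant pair interactions were used to impose order by Israel \cite{Is}, in a different setting.

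Section~\ref{S2} contains a priori bounds and a nonnegative form of the energy. In Section~\ref{S3} we construct the rows of wells. In Section~\ref{S4} we find periodic configurations with very small excess energy. In Section~\ref{S5} we obtain a periodic ground state. In Section~\ref{S6} we make it stable and prove Theorem~\ref{A} and Corollary~\ref{B}. Appendix~\ref{App} has the estimates on band matrices.

\section{Preliminaries.}\label{S2}

Fix $V_*\in\cV$ and $P>0$. Call $V$ \emph{admissible} if $\|V-V_*\|<1$. For a bi-infinite sequence $d$ we use the formal sum
$$
E(d)=P\sum_nd_n+\sum_IV(d(I)).
$$
It has a well defined increment when finitely many gaps are changed, provided the gaps are bounded below. Given $0<a<b$ let $X:=[a,b]^\Z$, with the shift $\si$. A sequence $d\in X$ is a \emph{local minimizer} if no change of finitely many gaps, within $X$, lowers $E$.

\begin{Lemma}[A priori bounds]\label{bounds}
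There are $0<a<\frac12$ and $b>2$ such that, for every admissible $V$ and every pressure in $[P/2,2P]$, all the gaps of a minimizer of $\cH_N$, or of a local minimizer in $X$, lie in $[2a,b/2]$.
\end{Lemma}

\begin{proof}
There is $B$ such that every admissible $V$ satisfies $V\ge-B(1+r)^{-p}$ everywhere, and $V\le B(1+r)^{-p}$ for $r\ge1$. Let $P'$ be the pressure and suppose that all gaps are at least $s$, with $s\le1$. At most $m$ intervals of $m$ sites contain a given site $n$, and $\sum_mmB(1+ms)^{-p}\le C_0s^{-2}$. So the terms of the energy which involve $d_n$ add up to at least $P'd_n+V(d_n)-C_0s^{-2}$. After replacing $d_n$ by $1$ they add up to at most $P'+C_0s^{-2}$. Minimality therefore gives
\begin{equation}\label{gapineq}
P'd_n+V(d_n)\le 2P+2C_0s^{-2}.
\end{equation}
Choose $a$ so that $V(r)>2P+8C_0r^{-2}$ for $r\le2a$ and all admissible $V$. Choose $b$ so that $Pb/4-B>2P+2C_0a^{-2}$. For a minimizer of $\cH_N$, inequality \eqref{gapineq} at the smallest gap shows that this gap exceeds $2a$. So in both cases \eqref{gapineq} holds with $s=a$. This excludes $d_n\le2a$ and $d_n\ge b/2$.
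\end{proof}

Fix these $a,b$. Define on $X$
$$
F_V(d):=Pd_0+\sum_{m\ge1}V\big(d([0,m))\big),\qquad e(V):=\min_\nu\int F_V\,d\nu,
$$
where $\nu$ runs over the $\si$-invariant probabilities. A \emph{ground state} is a point in the support of a minimizing measure. We say that $V$ has \emph{range $k$} if $V=0$ on $[ka,\infty)$. Then $F_V$ depends only on $d_0,\dots,d_{k-1}$. The next lemma is the usual construction of a subaction, or effective potential \cite{CG}.

\begin{Lemma}\label{sub}
Let $V$ be admissible of range $k\ge2$. There is a Lipschitz function $u$ of $(d_0,\dots,d_{k-2})$ such that
$$
G:=F_V-e(V)+u-u\circ\si\ge0 .
$$
The Lipschitz constant of $G$ is bounded in terms of $k$, $P$ and $\sup_{r\ge a}|V'|$. Ground states are local minimizers, and $G$ vanishes along their orbits.
\end{Lemma}

\begin{proof}
Repeating a block of $d$ periodically changes at most $k$ terms in the sum of $F_V$ over the block. So the sums $\sum_{j=-n}^{-1}(F_V(\si^jd)-e(V))$, $n\ge0$, have a uniform lower bound. Let $u$ be their infimum over $n$ and over the $d\in X$ with prescribed $d_0,\dots,d_{k-2}$. These coordinates enter fewer than $k$ terms, which gives the Lipschitz bound. By definition $u\circ\si\le u+F_V-e(V)$, that is, $G\ge0$. Since $\int G\,d\nu=\int F_V\,d\nu-e(V)$, the function $G$ vanishes on the support of a minimizing measure. Finally, if $d'$ and $d$ differ at finitely many sites then
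\begin{equation}\label{incr}
E(d')-E(d)=\sum_n\big(G(\si^nd')-G(\si^nd)\big).
\end{equation}
This is nonnegative when $d$ is a ground state.
\end{proof}

For $V$ of range $k$ and $x,y\in X$, define a symmetric matrix $H_V(x,y)$ by
$$
\langle H_V(x,y)\xi,\xi\rangle=\int_0^1\sum_IV''\big((1-t)x(I)+t\,y(I)\big)\,\xi(I)^2\,dt .
$$
Its entries vanish for $|j-l|\ge k$. By Lemmas~\ref{bounds} and~\ref{sub}, ground states of an admissible $V$ are critical points of $E$. Hence
\begin{equation}\label{EL}
H_V(x,y)\,(y-x)=0\qquad\text{if $x$ and $y$ are ground states of $V$.}
\end{equation}
For a finite interval $\La$ we write $H_\La$ for the submatrix with indices in $\La$.

\section{A hierarchy of wells.}\label{S3}

Cutting off the tail and mollifying, we can approximate $V_*$ as well as we wish by an admissible $V_0$ which is $C^3$ on $[a,\infty)$ and has range $k$, with $ka\ge b+2$. Fix $V_0$. From now on $C$ and $c$ denote positive constants which may depend on $V_0,k,a,b,P,p$, but not on the small number $\e>0$ or on the index $i$. Put
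$$
\e_i:=\e^{20^{\,i-1}},\qquad h_i:=\e_i^{9},\qquad s_i:=\e_i^{9.9}\qquad(i\ge1).
$$

Choose $r_i\in h_i\Z\cap[b+\frac12,b+1]$. Let $w_i(r)=\frac12\dist(r,h_i\Z)^2$ for $r\le r_i$, and $w_i(r)=0$ for $r\ge r_i$. Fix a smooth probability density $\rho$ supported in $[-1,1]$ and write $\rho_s(r)=s^{-1}\rho(r/s)$. For $|\theta|\le\frac14$ define
$$
W_i^\theta(r):=\e_i\,(w_i*\rho_{s_i})(r-\theta).
$$
The \emph{ridges} of $W_i^\theta$ are the points $\theta+(j+\frac12)h_i<\theta+r_i$, $j\in\Z$. We have
\begin{equation}\label{W2}
(W_i^\theta)''(r)=\e_i\,(\mathbf 1_{(-\infty,r_i]}*\rho_{s_i})(r-\theta)-\e_ih_i\sum_{z\text{ ridge}}\rho_{s_i}(r-z).
\end{equation}
So at distance at least $s_i$ from the ridges $(W^\theta_i)''\ge0$, and it equals $\e_i$ if moreover $r\le b$. Also
\begin{equation}\label{Wb}
0\le W_i^\theta\le\e_ih_i^2=\e_i^{19},\qquad\|W_i^\theta\|\le C\e_i^{0.1},\qquad|(W_i^\theta)'''|\le C\e_i^{-9.8}.
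\end{equation}

We define $V_i$ inductively. Let $\theta_i$ minimize
\begin{equation}\label{offset}
\theta\longmapsto e(V_{i-1}+W_i^\theta)+\e_i\theta^2
\end{equation}
on $[-\frac14,\frac14]$. The first term oscillates by at most $k\e_ih_i^2$, so $|\theta_i|\le\sqrt k\,h_i$. Put $W_i:=W_i^{\theta_i}$ and $V_i:=V_{i-1}+W_i$, and let $Z_i$ be the set of ridges of $W_i$. Finally let
$$
\tV:=V_0+\sum_{i\ge1}W_i .
$$
This potential has range $k$, and $\|\tV-V_0\|\le C\e^{0.1}$. In Sections \ref{S3}--\ref{S5}, $G$ is the function given by Lemma~\ref{sub} for $\tV$.

A site $n$ is \emph{$i$-bad} for $d\in X$ if it belongs to an interval $I$ with $|I|\le k$ and $\dist(d(I),Z_i)\le2s_i$.

\begin{Lemma}\label{rare}
If $\nu$ is an invariant probability with $\int G\,d\nu\le\e_i^{21}$, then
$$
\nu\{d:\ 0\text{ is $i$-bad for }d\}\le C\e_i^{0.9}.
$$
\end{Lemma}

\begin{proof}
Since $|\tV-V_i|\le2\e_{i+1}^{19}$, we have $\int F_{V_i}\,d\nu\le e(V_i)+2\e_i^{21}$. Let $t=4s_i$ and
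$$
\Delta(r):=W_i(r+t)+W_i(r-t)-2W_i(r)=\int_{-t}^t(t-|v|)\,W_i''(r+v)\,dv .
$$
The values of \eqref{offset} at $\theta_i\pm t$ are not smaller than its value at $\theta_i$. We bound them from above using $\nu$, and add. This gives
$$
\int\sum_{m=1}^k\Delta\big(d([0,m))\big)\,d\nu\ \ge\ -2\e_it^2-4\e_i^{21}.
$$
By \eqref{W2}, $\Delta\le\e_it^2$ everywhere, and $\Delta(r)\le\e_it^2-\e_ih_is_i$ when $\dist(r,Z_i)\le2s_i$. So the expected number of $m\le k$ with $\dist(d([0,m)),Z_i)\le2s_i$ is at most
$$
\frac{(k+2)\e_it^2+4\e_i^{21}}{\e_ih_is_i}\le C\e_i^{0.9}.
$$
By invariance, the probability in the statement is at most $k$ times this number.
\end{proof}

For an interval $\La$ let $\La^+$ be its $k$-neighborhood.

\begin{Lemma}\label{coer}
Let $x\in[2a,b/2]^\Z$, $y\in X$, and let $\La$ be a finite interval. Suppose that
$$
G(\si^nx)\le\e_i^9\quad\text{and}\quad|x_n-y_n|\le s_i\qquad\text{for all }n\in\La^+ .
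$$
Let $\Pi$ be the coordinate projection onto a subset of $\La$. Suppose that this subset contains $I\cap\La$ whenever $|I|\le k$ and the segment from $x(I)$ to $y(I)$ is at distance less than $s_i$ from $Z_i$. Then
$$
H_{\tV}(x,y)_\La+\Pi\ \ge\ \tfrac12\,\e_i .
$$
\end{Lemma}

\begin{proof}
We first show that $A:=H_{V_{i-1}}(x,x)_\La$ is almost nonnegative. Let $L=\lceil\e_i^{-2}\rceil$ and $t=\e_i^2$. Let $\xi$ be a unit vector supported in at most $L$ consecutive sites of $\La$. By \eqref{incr}, passing from $x$ to $x\pm t\xi$ lowers the energy for $\tV$ by at most $C\e_i^7$. Since $|\tV-V_{i-1}|\le2\e_i^{19}$, the same holds for $V_{i-1}$. By \eqref{Wb}, $|V_{i-1}'''|\le\e_i^{-1/2}$ on $[a,\infty)$. Adding the Taylor expansions for the two signs gives
$$
\langle A\xi,\xi\rangle\ge-Ct^{-2}\e_i^7-Ct\,\e_i^{-1/2}\ge-C\e_i^{3/2}.
$$
Now consider the $L$ partitions of $\Z$ into intervals of $L$ sites, and average the corresponding block diagonal parts of $A$. The average is $\ge-C\e_i^{3/2}$. Its entries are $A_{jl}(1-|j-l|/L)$, so it differs from $A$ by at most $C/L$ in norm. Thus $A\ge-C\e_i^{3/2}$.

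Replacing $(x,x)$ by $(x,y)$ changes $A$ by at most $Cs_i\e_i^{-1/2}$. The wells $W_j$ with $j>i$ contribute at most $C\e_{i+1}^{0.1}=C\e_i^2$ in norm. It remains to consider $W_i$. An interval $I$ whose segment keeps distance at least $s_i$ from $Z_i$ gives a nonnegative term, equal to $\e_i\xi_n^2$ if $I=\{n\}$. The other intervals together give at least $-C\e_i^{0.1}|\Pi\xi|^2$, by \eqref{Wb}. Therefore
$$
H_{\tV}(x,y)_\La\ \ge\ \e_i(1-\Pi)-C\e_i^{0.1}\,\Pi-C\e_i^{3/2}.
$$
This proves the lemma when $\e$ is small.
\end{proof}

\begin{samepage}
In particular, if $x$ is a ground state of $\tV$ and $|x_n-y_n|\le s_i/k$ on $\La^+$, then
\begin{equation}\label{coer2}
H_{\tV}(x,y)_\La+\Pi_i\ge\tfrac12\,\e_i,
\end{equation}
where $\Pi_i$ is the projection onto the sites of $\La$ which are $i$-bad for $x$.
\end{samepage}

\section{Short periodic configurations.}\label{S4}

Fix an ergodic minimizing measure $\mu$ for $\tV$. We code its typical points by a partition of finite entropy, in such a way that points with a long common code are exponentially close. Treating rare bad regions scale by scale is in the spirit of multiscale analysis \cite{FS}.

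Let $L_i:=\lceil\e_i^{-0.6}\rceil$. The \emph{level} of a site $n$ for $x$ is the largest $i$ such that some $i$-bad site lies within distance $L_i$ of $n$. It is $0$ if there is no such $i$. By Lemma~\ref{rare}, a given $i$ has this property with $\mu$-probability at most $C\e_i^{0.3}$. So all levels are finite on an invariant set $\Omega\subset\supp\mu$ of full measure. If $n$ has level $i$, its \emph{address} is the pair
$$
\big(i,\ \lfloor k\,x_n/s_{i+1}\rfloor\big).
$$
The address of the site $0$ defines a countable partition of $\Omega$. It has finite entropy, because $\sum_i\e_i^{0.3}\log(1/s_{i+1})<\infty$.

\begin{Lemma}\label{boot}
Suppose that $x,y\in\Omega$ have the same addresses at all sites $|n|\le N$. Then for every $i\ge1$,
$$
|x_n-y_n|\le s_i/k\qquad\text{for }\ |n|\le N-2(L_1+\dots+L_{i-1}).
$$
\end{Lemma}

\begin{proof}
For $i=1$ this follows from the definition of the address. Assume it for $i$, and let $|n|\le N-2(L_1+\dots+L_i)$. If the level of $n$ is at least $i$, the address gives $|x_n-y_n|\le s_{i+1}/k$. Otherwise $\La=[n-L_i,n+L_i]$ has no $i$-bad site, and \eqref{coer2} gives $H_{\tV}(x,y)_\La\ge\e_i/2$. By \eqref{EL} and Lemma~\ref{solution},
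$$
|x_n-y_n|\le C\e_i^{-1}\exp\big(-c\,\e_i^{1/2}L_i\big)\le C\e_i^{-1}\exp\big(-c\,\e_i^{-0.1}\big).
$$
For small $\e$ this is less than $\e_i^{198}/k=s_{i+1}/k$.
\end{proof}

\begin{Lemma}\label{expo}
If $\e$ is small enough, there are $\beta>0$ and sets $R_N\subset\Omega$ with $\mu(R_N)\to1$ and the following property. If $x\in R_N$ and $y\in\Omega$ have the same addresses at all sites $|n|\le N$, then
$$
|x_n-y_n|\le e^{-\beta N}\qquad\text{for }|n|\le k.
$$
\end{Lemma}

\begin{proof}
Let $N$ be large, let $\La=[-N/2,N/2]\cap\Z$, and let $j$ be the least index with $\e_j^{-0.8}\ge N$. Then $\e_{j-1}^{-0.8}<N$, so $\e_j\ge N^{-25}$ and $L_1+\dots+L_{j-1}\le CN^{3/4}$. Define
$$
\varphi(x):=\sum_{i\,:\ 0\text{ is $i$-bad for }x}\log(1/\e_{i+1}).
$$
By Lemma~\ref{rare}, $\int\varphi\,d\mu\le\e^{0.8}$. Let $R_N$ be the set of $x\in\Omega$ which have no $j$-bad site in $\La$ and satisfy $\sum_{n\in\La}\varphi(\si^nx)\le2\e^{0.8}N$. The first condition fails with probability at most $CN\e_j^{0.9}\le C\e_j^{0.1}$. Together with the ergodic theorem this gives $\mu(R_N)\to1$.

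Let $x,y$ be as in the statement and put $H=H_{\tV}(x,y)_\La$. By Lemma~\ref{boot}, $|x_n-y_n|\le s_j/k$ on $\La^+$. So \eqref{coer2} holds for all $i\le j$. Thus $H$ has at most $b_i:=\rank\Pi_i$ eigenvalues below $\e_i/2$, and $H\ge\e_j/2$ because $b_j=0$. Let $\la_1\le\la_2\le\cdots$ be the eigenvalues. Grouping them according to the thresholds $\e_i/2$, we get
$$
\sum_{l\le b_1}\log\Big(1+\frac2{\la_l}\Big)\le b_1\log\Big(1+\frac4{\e_1}\Big)+\sum_{i<j}b_i\log\Big(1+\frac4{\e_{i+1}}\Big)\le4\sum_{n\in\La}\varphi(\si^nx)\le8\e^{0.8}N .
$$
Lemma~\ref{det}, with $\Pi=\Pi_1$, now gives
$$
|(H^{-1})_{nl}|\le4N^{25}\exp\big(8\e^{0.8}N-c\,\e^{1/2}|n-l|\big).
$$
If $|n|\le k$ and $l$ is within distance $k$ of an end of $\La$, then $|n-l|\ge N/3$. For small $\e$ we have $8\e^{0.8}<c\,\e^{1/2}/6$, so these entries are exponentially small in $N$. The lemma follows from \eqref{EL} and \eqref{bdry}.
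\end{proof}

From now on $\e$ is fixed. The next proof is a measure theoretic form of the counting argument of Bressaud and Quas \cite{BQ}; compare \cite[Section 3]{C2}.

\begin{Proposition}\label{short}
For every $q>0$ there are periodic sequences $\Ga\in X$, with arbitrarily large periods $T$, such that
$$
\sum_{n=0}^{T-1}G(\si^n\Ga)\le T^{-q}.
$$
\end{Proposition}

\begin{proof}
Let $n=2N+1$. Write $w(x)$ for the word formed by the addresses of $x$ on $[-N,N]$, and $\mu[w]$ for the measure of the set of points with word $w$. Let $\mathfrak h<\infty$ be the entropy of $\si$ relative to the address partition. We use two standard facts. The addresses at $l$ consecutive sites have joint entropy at least $l\,\mathfrak h$. And $-\frac1n\log\mu[w(x)]\to\mathfrak h$ in $L^1(\mu)$, by the Shannon-McMillan theorem for countable partitions of finite entropy \cite{Ca}.

Fix $\delta>0$. Let $\cW$ be the set of words $w=w(x)$, with $x\in R_N$, such that $\mu[w]\ge e^{-n(\mathfrak h+\delta)}$. Then
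$$
M:=\#\cW\le e^{n(\mathfrak h+\delta)},\qquad\mu\{x:w(x)\in\cW\}\to1 .
$$
Put $m=\lceil e^{2\delta n}\rceil$. The \emph{list} of $x\in\Omega$ is the subsequence of
$$
w(x),\ w(\si^nx),\ \dots,\ w(\si^{(m-1)n}x)
$$
formed by the words which belong to $\cW$. We claim that, for large $N$, either some list repeats a word, or two words appear in opposite orders in two lists.

Suppose not. Then a list has distinct entries and is determined by the set of its entries. The expected length of a list is at least $m/2$, so $m\le2M$. The number of lists is therefore at most
$$
\sum_{l\le m}\binom{2M}{l}\le\Big(\frac{2eM}m\Big)^m .
$$
Let $v(x)=w(x)$ if $w(x)\notin\cW$, and $v(x)=*$ otherwise. The $L^1$ convergence shows that $v$ has entropy $o(n)$. The list of $x$ and the values $v(\si^{ln}x)$, $0\le l<m$, determine the addresses of $x$ at $mn$ consecutive sites. Hence
$$
mn\,\mathfrak h\le m\cdot o(n)+m\log(2eM/m).
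$$
This gives $\log m\le\delta n+o(n)$, a contradiction. The claim follows.

In both cases of the claim we obtain $x,y\in\Omega$ and integers $n\le t,t'\le mn$ with
$$
w(\si^tx)=w(y)\in\cW,\qquad w(\si^{t'}y)=w(x)\in\cW .
$$
Let $\Ga$ be the periodic repetition of the block $x_0\cdots x_{t-1}\,y_0\cdots y_{t'-1}$. Its period $T=t+t'$ satisfies $2n\le T\le e^{3\delta n}$ for large $N$. The function $G$ vanishes on $\Ga$ except at fewer than $k$ sites before each of the two junctions. By Lemma~\ref{expo}, two points with the same word in $\cW$ differ by at most $2e^{-\beta N}$ at the sites $|l|\le k$. So the sum in the statement is at most $Ce^{-\beta N}$. It is enough to choose $\delta<\beta/(7q)$.
\end{proof}

\section{The perturbed ground states.}\label{S5}

Fix a smooth function $\chi:\R\to[0,1]$, supported in $(-\frac a2,\frac a2)$, with $\chi(r)=1-r^2$ for $|r|\le\frac a4$ and $\chi\le1-\frac{a^2}{16}$ elsewhere. Given $\ell\ge a$, define on $X$
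$$
S(d):=1-\sum_{m\ge1}\chi\big(d([0,m))-\ell\big).
$$
At most one term of the sum is nonzero, so $0\le S\le1$. Subtracting $\tau\chi(\,\cdot-\ell)$ from a potential $V$ adds $\tau S-\tau$ to $F_V$. Note that $S$ vanishes on the orbit of a periodic sequence if one of its periods has total length $\ell$.

\begin{Lemma}\label{partner}
Let $0\le\eta<a/4$. If $S(d)\le\eta^2$, there is a unique $m=m(d)$ with $|d([0,m))-\ell|\le\eta$. If also $S(\si d)\le\eta^2$, then $m(\si d)\ge m(d)$. In case of equality, $|d_m-d_0|\le2\eta$.
\end{Lemma}

\begin{proof}
The first assertion follows from the shape of $\chi$. For the second,
$$
d\big([0,1+m(\si d))\big)\ge a+\ell-\eta>\ell+\eta\ge d\big([0,m(d))\big).
$$
For the third, $d_m-d_0=d([1,m+1))-d([0,m))$.
\end{proof}

\begin{Proposition}\label{periodic}
There are potentials of finite range, arbitrarily close to $\tV$, which have a periodic ground state.
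\end{Proposition}

\noindent{\bf Idea of the proof:}
We take $\Ga$ from Proposition~\ref{short} and put a shallow well at the length $\ell$ of its period. Where a ground state fails to be nearly $\ell$-periodic, it pays a negative power of $T$. Where it is nearly $\ell$-periodic, Lemma~\ref{rare} leaves no room for even one bad site per period. The energy is then uniformly convex, and the configuration is exponentially close to being periodic. So it can do better than the best periodic configuration only near the ends of such a stretch. That gain is too small to cover the payment.

\begin{proof}
Take $\Ga$ from Proposition~\ref{short} with $q=p+2030$ and $T$ large. Let $\ell=\Ga([0,T))$, so that $aT\le\ell\le bT$. Put
$$
\tau=T^{-p-1},\qquad\kappa=T^{-p-2000},\qquad\eta=T^{-999},\qquad V^\sharp:=\tV-\tau\chi(\,\cdot-\ell).
$$
Then $\|V^\sharp-\tV\|\le C/T$, and $V^\sharp$ has range $k_1:=\lceil\ell/a\rceil+1$, with $T\le k_1\le CT$. The minimizing measures of $V^\sharp$ are those which minimize the integral of
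$$
f:=G+\tau S\ge0 .
$$
Let $\bar f$ be the least average of $f$ over a periodic orbit in $X$ of period at most $k_1$. The orbit of $\Ga$ shows that $\bar f\le T^{-q}$. We will prove that $\int f\,d\nu\ge\bar f$ for a minimizing measure $\nu$. Then the periodic orbit which attains $\bar f$ is minimizing.

Let $i$ be the least index with $\e_i\le T^{-2}$. Then $\e_i\ge T^{-40}$ and $C\e_i^{0.9}<1/k_1$. So Lemma~\ref{rare} implies:
\begin{equation}\label{nobad}
\parbox{0.8\textwidth}{a sequence of period at most $k_1$, on whose orbit the average of $G$ is at most $\e_i^{21}$, has no $i$-bad site.}
\end{equation}

Let $x\in\supp\nu$. Call $n$ a \emph{defect} if $f(\si^nx)>\kappa$.

\noindent\emph{Claim:} if a finite interval $J$ contains no defect, then $\sum_{n\in J}f(\si^nx)\ge|J|\,\bar f-\kappa/2$.

On $J$ we have $S(\si^nx)\le\kappa/\tau\le\eta^2$. By Lemma~\ref{partner}, $J$ splits into at most $k_1$ intervals on which $m(\si^nx)$ is constant. Since $\bar f\le T^{-q}$, it is enough to show that each such interval $J'$ satisfies
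\begin{equation}\label{piece}
\sum_{n\in J'}f(\si^nx)\ge\big(|J'|-3T^{23}\big)\bar f-e^{-T/2}.
\end{equation}
This is clear if $|J'|\le3T^{23}$, so assume the contrary. Let $m$ be the constant value on $J'$. Put $y=\si^mx$ and $\xi=y-x$. By Lemma~\ref{partner}, $|\xi_n|\le2\eta$ when $n,n+1\in J'$.

For $n\in J'$ at distance at least $4k_1$ from the right end, let $\Ga^n$ be the $m$-periodic sequence which agrees with $x$ on $[n,n+m)$. Then
\begin{equation}\label{close}
|\Ga^n_j-x_j|\le\sum_{l=n}^{n+3k_1}|\xi_l|\le CT\eta\qquad\text{for }n\le j<n+3k_1 .
\end{equation}
So the average of $G$ on the orbit of $\Ga^n$ is at most $\kappa+CT\eta\le\e_i^{21}$. By \eqref{nobad}, $\Ga^n$ has no $i$-bad site. Let $I=[n,n+l)$ with $l\le k$. Both $x(I)$ and $y(I)$ are within $CT\eta<s_i$ of $\Ga^n(I)$. Hence the segment between them is at distance more than $s_i$ from $Z_i$.

Let $\La$ be $J'$ with $10k_1$ sites removed at each end. Lemma~\ref{coer} applies with $\Pi=0$ and gives $H_{\tV}(x,y)_\La\ge\e_i/2$. The new well adds a nonnegative matrix. Indeed, let $I$ meet $\La$ and have at most $k_1$ sites. If $|I|=m$, then $x(I)$ and $y(I)$ are within $\eta$ of $\ell$, where $-\chi''=2$. If $|I|\ne m$, then both lie on the same side of $\ell$, at distance at least $a-\eta$, where $\chi$ vanishes. Thus $H_{V^\sharp}(x,y)_\La\ge\e_i/2$.

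The entries of $H_{V^\sharp}(x,y)$ are bounded by $C+C\tau k_1\le C$. Both $x$ and $y$ are ground states of $V^\sharp$. So \eqref{EL} and Lemma~\ref{solution} give
$$
|\xi_n|\le CT^{42}\exp\big(-T^{-22}\dist(n,\Z\setminus\La)\big)\qquad(n\in\La).
$$
Let $\La'$ be the set of sites of $\La$ at distance at least $T^{23}$ from its ends. Then $\sum_{n\in\La'}|\xi_n|\le CT^{64}e^{-T}$.

Fill $\La'$, from the left, with consecutive blocks $[n,n+m)$ such that $n+3k_1\in\La'$. They cover all but $3T^{23}$ sites of $J'$. The sum of $f$ over a period of $\Ga^n$ is at least $m\bar f$. By \eqref{close} and the Lipschitz bounds for $G$ and $\tau S$,
$$
\sum_{j=n}^{n+m-1}f(\si^jx)\ge m\bar f-CT\sum_{l=n}^{n+3k_1}|\xi_l| .
$$
Add over the blocks and use $f\ge0$ on the remaining sites. This proves \eqref{piece} and the claim.

Now divide $[0,N)$ into $D$ defects and at most $D+1$ intervals without defects. Each defect contributes more than $\kappa\ge\bar f+\kappa/2$. So $\sum_{n<N}f(\si^nx)\ge N\bar f-\kappa/2$. Integrating over $\nu$ and letting $N\to\infty$, we get $\int f\,d\nu\ge\bar f$.
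\end{proof}

\section{Stability.}\label{S6}

We add a channel around a periodic ground state, as in \cite{YH,C2}. A pair potential cannot distinguish a configuration from its mirror image, so the channel selects a finite set of orbits rather than a single one.

Given a set $\cO$ of sequences, an integer $R$ and $g>0$, call a site $n$ \emph{$g$-regular} for $d$ if there is $\ga\in\cO$ with $|d_j-\ga_j|\le g$ for $n\le j<n+R$. If $d$ has period $N$, write $E_V(d):=\sum_{n=0}^{N-1}F_V(\si^nd)$, and count sites modulo $N$.

\begin{Lemma}\label{channel}
Let $V^\sharp$ be admissible, of finite range, with a periodic ground state $\Ga$. Arbitrarily close to $V^\sharp$ there is a potential $V$ of finite range with the following property. There are a finite set $D\subset[a,b]$ and a nonempty, finite, shift invariant set $\cO\subset D^\Z$ of periodic ground states of $V$ such that, for all large $R$ and all $g>0$, some $c>0$ satisfies
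\begin{equation}\label{peierls}
E_V(d)-Ne(V)\ge c\,\Big(\#\{\text{sites which are not $g$-regular}\}+\sum_{n=0}^{N-1}\dist(d_n,D)^2\Big)
\end{equation}
for every $N$ and every $N$-periodic $d\in X$.
\end{Lemma}

\begin{proof}
The set of pair distances of $\Ga$ is locally finite. Let $D$ be its intersection with $[a,b]$. Take a smooth $\psi\ge0$ with compact support, which vanishes at all pair distances of $\Ga$ and satisfies $\psi\ge\dist(\cdot,D)^2$ on $[a,b]$. Let $\ell$ be the length of a period of $\Ga$. For small $t>0$ put
$$
V:=V^\sharp+t\psi-t\chi(\,\cdot-\ell),\qquad\Phi(d):=G^\sharp(d)+tS(d)+t\sum_{m\ge1}\psi\big(d([0,m))\big),
$$
where $G^\sharp$ is given by Lemma~\ref{sub} for $V^\sharp$. The function $\Phi$ is nonnegative, vanishes on the orbit of $\Ga$, and depends on finitely many coordinates $d_0,\dots,d_{k_2-1}$, where we take $k_2\ge\ell/a+1$. It differs from $F_V$ by a constant and a coboundary. So the left side of \eqref{peierls} equals $\sum_{n<N}\Phi(\si^nd)$. This already bounds the sum of the squared distances.

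Let $\cO$ be the set of periodic sequences on whose orbits $\Phi$ vanishes. They are ground states with entries in $D$. By Lemma~\ref{partner} with $\eta=0$, $m(\si^n\ga)$ is nondecreasing, hence constant, and it is a period of $\ga\in\cO$. It is at most $k_2$, so $\cO$ is finite.

Let $R\ge3k_2$ and let $\eta>0$ be small. Call $n$ \emph{calm} if $\Phi(\si^nd)\le t\eta^2$. Then $\dist(d_n,D)\le\eta$, and $m(\si^nd)$ is defined. Along a run of calm sites, $m$ is nondecreasing and increases at most $k_2$ times. If all sites are calm, $m$ is constant by periodicity. So, with at most $C'\sum_{n<N}\Phi(\si^nd)$ exceptions, a site $n$ has the property that $[n,n+R]$ is calm and $m$ is constant on it. Here $C'$ depends on $R,k_2,t,\eta$ only.

For such $n$, Lemma~\ref{partner} shows that the points of $D$ nearest to the $d_j$ repeat with period $m$. Thus $d$ is $\eta$-close on $[n,n+R)$ to an $m$-periodic $\ga\in D^\Z$. There are finitely many such sequences. If $\ga\notin\cO$, then $\Phi(\si^j\ga)$ is bounded below by a positive constant for some $j\in[n,n+m)$. For small $\eta$ this contradicts that $j$ is calm. So $\ga\in\cO$, and $n$ is $g$-regular if $\eta\le g$.
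\end{proof}

\begin{Proposition}\label{stable}
Let $V$ be an admissible potential given by Lemma~\ref{channel}. If $\|U\|$ and $|\hat P-P|$ are small enough, then $\hat V=V+U$ crystallizes at pressure $\hat P$.
\end{Proposition}

\begin{proof}
A hat refers to the perturbed system. We write $o(1)$ for quantities which tend to $0$ with $\|U\|+|\hat P-P|$, uniformly in the configuration and in $N$. Let $\phi_1(r)=V(r)+Pr$ and $\phi_m=V$ for $m\ge2$, so that $E=\sum_I\phi_{|I|}(d(I))$. Define $\hat\phi_m$ in the same way.

By \eqref{peierls}, each $\ga\in\cO$ is a strict local minimum of the energy among sequences of the same minimal period. Its entries lie in $[2a,b/2]$. So the perturbed energy has a local minimum $\hat\ga=\ga+o(1)$ of that period, and we can choose $\ga\mapsto\hat\ga$ to commute with $\si$. For every site $j$,
\begin{equation}\label{crit}
\sum_{I\ni j}\phi'_{|I|}(\ga(I))=\sum_{I\ni j}\hat\phi'_{|I|}(\hat\ga(I))=0 .
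\end{equation}
Let $\hat e_\ga$ be the average of $\hat F$ on the orbit of $\hat\ga$, and $\hat e:=\min_{\ga\in\cO}\hat e_\ga$. These numbers equal $e(V)+o(1)$.

Fix $R$ so large that distinct elements of $\cO$ differ in every block of $R-1$ sites. Fix $g<a/2$ smaller than a quarter of the distance between any two points of $D$. Let $d\in X$ have period $N$, and let $K_0$ be the number of its sites which are not $g$-regular. A \emph{stretch} is a maximal run $J$ of $g$-regular sites. It follows a single sequence $\ga=\ga_J\in\cO$. If $K_0>0$ there are at most $K_0$ stretches modulo $N$. If $K_0=0$ there is one stretch, it has no ends, and its sequence $\ga$ has period $N$; in this case we set $|J|=N$.

On a stretch put $\xi_n=d_n-\hat\ga_n$ and $\tilde d_n=\ga_n+\xi_n$. Elsewhere put $\xi_n=0$ and $\tilde d_n=d_n$. Let $\Xi=\sum_{n<N}\xi_n^2$. Then $\tilde d\in X$ has period $N$ and $\tilde d=d+o(1)$. A site which is not $g$-regular for $d$ is not $\frac g2$-regular for $\tilde d$. So \eqref{peierls}, with $g/2$, gives
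\begin{equation}\label{tilde}
E_V(\tilde d)-Ne(V)\ge c\,(K_0+\Xi).
\end{equation}

We compare $\hat E(d)$ with $E_V(\tilde d)$ term by term. Let $|I|=m$. Recall that $V$ has finite range, that $V''$ is uniformly continuous on $[a,\infty)$, and that $d(I)\ge ma$. If $I$ lies in a stretch, Taylor's formula gives
\begin{align*}
\hat\phi_m(d(I))-\phi_m(\tilde d(I))={}&\big[\hat\phi_m(\hat\ga(I))-\phi_m(\ga(I))\big]\\
&+\big[\hat\phi'_m(\hat\ga(I))-\phi'_m(\ga(I))\big]\,\xi(I)+o(1)\,m^{-p}\,\xi(I)^2,
\end{align*}
and both brackets are $o(1)\,m^{-p}$. If $I$ does not lie in a stretch, the left side is $o(1)\,m^{-p}$. There are at most $mK_0$ such intervals modulo $N$.

Now sum over $I$. On a stretch $J$ the first brackets add up to $|J|(\hat e_\ga-e(V))$, with an error $o(1)$ from its ends. By \eqref{crit}, the linear terms cancel except for the intervals which cross an end of $J$. These contribute $o(1)\sum_mm^{2-p}$. The quadratic terms contribute $o(1)\,\Xi\sum_mm^{2-p}$ in total. The series converges because $p>3$. Hence
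$$
\hat E(d)-E_V(\tilde d)=\sum_J|J|\big(\hat e_{\ga_J}-e(V)\big)+o(1)(K_0+\Xi).
$$
Since $N=K_0+\sum_J|J|$, this and \eqref{tilde} give, for small perturbations,
\begin{equation}\label{final}
\hat E(d)-N\hat e\ \ge\ \sum_J|J|\,(\hat e_{\ga_J}-\hat e)+\tfrac c2\,(K_0+\Xi).
\end{equation}

Finally let $(d_1,\dots,d_N)$ minimize $\hat\cH_N$. By Lemma~\ref{bounds} its periodic extension $d$ is in $X$. Since $\sum_mm^{1-p}<\infty$, we have $\hat E(d)=\hat\cH_N(d)+O(1)$. Comparison with a sequence $\hat\ga$ for which $\hat e_\ga=\hat e$ gives $\hat\cH_N(d)\le N\hat e+O(1)$. By \eqref{final}, $K_0$ and $\Xi$ are bounded independently of $N$. Divide $\{1,\dots,N\}$ into pieces of stretches and single irregular sites. This verifies Definition~\ref{cryst} with the set $\{\hat\ga:\ga\in\cO\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A} and Corollary~\ref{B}]
Let $\mathcal G$ be the interior, in $\cV\times(0,\infty)$, of the set of pairs $(V,P)$ such that $V$ crystallizes at pressure $P$. Given $(V_*,P)$, we have constructed in turn $V_0$, $\tV$, $V^\sharp$ (Proposition~\ref{periodic}) and $V$ (Lemma~\ref{channel}). Each can be taken as close as we wish to the previous potential. By Proposition~\ref{stable}, $(V,P)\in\mathcal G$. So the open set $\mathcal G_P=\{V:(V,P)\in\mathcal G\}$ is dense, which is Theorem~\ref{A}. If $V$ belongs to $\mathcal G_P$ for every rational $P>0$, then $\{P:(V,P)\in\mathcal G\}$ is open and dense. This proves Corollary~\ref{B}.
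\end{proof}

\appendix
\section{Band matrices.}\label{App}

In this appendix matrices are indexed by an interval of integers. They are real and symmetric, and their entries vanish for $|j-l|\ge k$. The off-diagonal entries are bounded by $B\ge1$. For $0<\la\le1$ put
$$
\omega(\la):=\Big(\frac{\la}{4Bk^3}\Big)^{1/2}.
$$
The first lemma is the estimate of Combes and Thomas \cite{CT}.

\begin{Lemma}\label{CT}
Let $H\ge\la$ be a finite matrix as above, and let $\Sigma$ be real and diagonal. Then
$$
\big|\big((H+\sqrt{-1}\,\Sigma)^{-1}\big)_{jl}\big|\le2\la^{-1}e^{-\omega(\la)|j-l|}.
$$
\end{Lemma}

\begin{proof}
Let $\omega=\omega(\la)$, so that $\omega k\le1$. Let $Q$ be diagonal with entries $e^{\omega j}$. The Hermitian part of $Q(H+\sqrt{-1}\,\Sigma)Q^{-1}$ has entries $H_{jl}\cosh(\omega(j-l))$. It differs from $H$ by at most $2k\cdot B\omega^2k^2=\la/2$ in norm. So $Q(H+\sqrt{-1}\,\Sigma)^{-1}Q^{-1}$ has norm at most $2/\la$. The same holds with $Q^{-1}$ in place of $Q$.
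\end{proof}

Suppose that $H$ is indexed by $\Z$, that $H\xi=0$, and that $H_\La$ is invertible. Then $H_\La(\xi|_\La)$ is supported on the set $\partial\La$ of the first $k$ and the last $k$ sites of $\La$. Its entries are bounded by $2kB\sup|\xi|$. Therefore
\begin{equation}\label{bdry}
|\xi_n|\le4k^2B\,\sup|\xi|\ \max_{l\in\partial\La}\big|(H_\La^{-1})_{nl}\big|\qquad(n\in\La).
\end{equation}
Combining this with Lemma~\ref{CT} we obtain:

\begin{Lemma}\label{solution}
If $H\xi=0$ and $H_\La\ge\la$, then for $n\in\La$
$$
|\xi_n|\le24\,k^2B\,\la^{-1}\sup|\xi|\ e^{-\omega(\la)\dist(n,\Z\setminus\La)}.
$$
\end{Lemma}

The last lemma shows that a few small eigenvalues do not spoil the rate of decay. Its use of subharmonicity is modelled on Herman's method \cite{He}.

\begin{Lemma}\label{det}
Let $H$ be a finite matrix as above, with eigenvalues $\la_1\le\la_2\le\cdots$, and let $\Pi$ be a coordinate projection. Suppose that $H\ge\la$ and $H+\Pi\ge\la'$, where $0<\la\le\la'\le1$. Then
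$$
|(H^{-1})_{jl}|\le\frac2\la\ e^{-\omega(\la')|j-l|/3}\prod_{n\le\rank\Pi}\Big(1+\frac2{\la_n}\Big).
$$
\end{Lemma}

\begin{proof}
Let $A=H^{-1/2}\Pi H^{-1/2}$. Then $0\le A\le H^{-1}$ and $\rank A=\rank\Pi$. So $\Delta:=\det(1+2A)$ is at most the product in the statement. The function
$$
\phi(z):=\det(1+zA)\,\big((H+z\Pi)^{-1}\big)_{jl}=\big(H^{-1/2}\operatorname{adj}(1+zA)\,H^{-1/2}\big)_{jl}
$$
is a polynomial, and $\phi(0)=(H^{-1})_{jl}$. Diagonalizing $A$, we see that on the circle $|z|=2$ both $|\det(1+zA)|$ and the norm of the adjugate are at most $\Delta$. Hence $|\phi|\le\Delta/\la$ there. On the arc $|\arg z|\le\pi/3$ we have $\operatorname{Re}z\ge1$, so Lemma~\ref{CT} gives $|\phi(z)|\le2\Delta\la^{-1}e^{-\omega(\la')|j-l|}$. This arc is one third of the circle. The lemma follows because $\log|\phi(0)|$ is at most the mean of $\log|\phi|$ on the circle.
\end{proof}

\end{document}
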